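\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\title{Area-contracting maps and the rigidity of Perelman's width}
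\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Perelman's width is the min-max value of the filling area over a homotopy class
of families of loops. Qin proved that it is at least $2\pi$ if the sectional
curvature is at most one. He also proved that, among such metrics on the
three-sphere with injectivity radius at least $\pi$, only the round one has
width $2\pi$. We give a short proof of this rigidity theorem. We show that every
other metric of this kind admits a strictly area-contracting map of degree
$\pm1$ to the unit sphere. The map is a perturbation of the exponential
comparison map at a well chosen point. The argument needs neither geometric
measure theory nor a double bubble theorem. A condensed proof of the lower bound
is included.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{filling area} $A(c,g)$ of a contractible loop $c$ in a closed
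Riemannian manifold $(M,g)$ is the infimum of the areas of Lipschitz disks with
boundary $c$. Denote by $\Lambda M$ the space of contractible $C^1$ loops, and
regard $M$ as the subspace of constant loops. The \emph{width} of a nontrivial
class $\alpha\in\pi_k(\Lambda M,M)$ is
\[
 A(\alpha,g)=\inf_{\Gamma\in\alpha}A(\Gamma,g),\qquad
 A(\Gamma,g)=\sup_{c\in\Gamma}A(c,g).
\]
On $S^3$ the classes with $k=2$ have a degree, and $A(g)$ denotes the width in
degree one. The metric $g_0$ of the unit sphere has $A(g_0)=2\pi$. We call a
metric \emph{round} if it is isometric to $g_0$.

This invariant comes from Perelman's proof of finite extinction for the Ricci
flow \cite{Perelman}; see also \cite{MorganTian}. He estimated its rate of change
by combining the least area disks of Hamilton \cite{Hamilton} with the ramps of
Altschuler and Grayson \cite{AG}. Colding and Minicozzi \cite{CM08} used a width
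$W$ defined by sweepouts of two-spheres for the same purpose.

Widths also detect the round metric under curvature bounds. For the Simon--Smith
width of $S^3$, Marques and Neves \cite{MN} showed this under positive Ricci
curvature and scalar curvature at least $6$. Mazet \cite{Mazet} showed it under
the bound $K_g\le1$ on the sectional curvature, following earlier work with
Rosenberg \cite{MR}. Qin \cite{Qin} recently obtained the corresponding results
for Perelman's width. The first is an inequality.

\begin{theoremA}[Qin]
If $(M,g)$ is closed and $K_g\le1$, then every nontrivial
$\alpha\in\pi_k(\Lambda M,M)$, $k\ge1$, satisfies $A(\alpha,g)\ge2\pi$.
\end{theoremA}

The second, which is the main subject of this paper, treats the case of equality.
Here $\inj(g)$ is the injectivity radius.

\begin{theoremB}[Qin]
A metric $g$ on $S^3$ with $K_g\le1$, $\inj(g)\ge\pi$ and $A(g)=2\pi$ is round.
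\end{theoremB}

\begin{corollaryC}[Qin]
A metric $g$ on $S^3$ with $\frac14\le K_g\le1$ and $A(g)=2\pi$ is round.
\end{corollaryC}

The proof of Theorem~B in \cite{Qin} analyzes families of loops that nearly
realize the width. It extracts three limiting sets of finite perimeter in the
unit sphere. It identifies them by means of a weighted version, proved there, of
the Gaussian double bubble theorem of Milman and Neeman \cite{MilmanNeeman}.
Reshetnyak's continuity theorem then leads to a totally geodesic sphere, to which
a rigidity theorem of Mazet is applied. We replace all of these steps by the
following statement, in which no width appears.

\begin{theoremD}
Suppose that a metric $g$ on $S^3$ has $K_g\le1$ and $\inj(g)\ge\pi$ and is not
round. Then there are a number $\beta<1$ and a Lipschitz map
$\Phi\colon(S^3,g)\to(S^3,g_0)$ of degree $\pm1$ such that
\[
 \Area_{g_0}(\Phi\circ f)\le\beta\Area_g(f)
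\]
for every Lipschitz map $f$ of the disk to $S^3$.
\end{theoremD}

Pushing families forward by $\Phi$ and applying Theorem~A to $g_0$ gives
$A(g)\ge2\pi/\beta>2\pi$, which is Theorem~B.

To construct $\Phi$ we start from the map $G$ that matches normal coordinates at
a point $p$ with normal coordinates on the unit sphere. It is $1$-Lipschitz by
Rauch's theorem. The main observation is that $p$ should be taken where the
sectional curvatures are not all equal to one. Then the planes of curvature one
at $p$ have a line in common, which determines a great circle $C$ of the unit
sphere. Away from $C$, the map $G$ can preserve area only along the hemispheres
bounded by $C$. If it loses some area on each hemisphere, a flow spreads this
loss over the whole hemisphere and produces $\Phi$. Otherwise one hemisphere is
totally geodesic for $g$, and two short arguments with Jacobi fields show that
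this is avoided for a suitable choice of $p$ and of the line.

Several ingredients have been used before. The map $G$ is classical; see
\cite[Remark~7]{Baer}. It is also the starting point in \cite{Qin}. That
area-contracting maps bound the width from below is observed in
\cite[Lemma~7.6]{Qin}, where it is applied to doubly warped and left-invariant
metrics. Our redistribution of area is an infinitesimal form of Moser's argument
\cite{Moser}. Lemma~\ref{lem:one} relies on the geodesic line field of Schmidt
and Wolfson \cite[Section~2]{SW}, and on a standard argument for geodesic
foliations in positive curvature \cite{Ferus}, \cite[Theorem~5.1]{Becker}. The
positive Jacobi field and the volume-minimizing sphere of Lemma~\ref{lem:two}
are adapted from \cite[Proposition~6.6]{Qin}. There positivity comes from Mazet's
theorem, and here from Sturm comparison. Our proof of Theorem~A is a shortened
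form of Perelman's argument as adapted in \cite[Section~3]{Qin}. We prove all of
these ingredients, and no result of \cite{Qin} is assumed. We do not address the
three-set theorem of \cite{Qin}, the local variant of Theorem~B given there, or
the conjecture that the bound on $\inj(g)$ can be dropped.

After the preliminaries of Section~\ref{sec:prelim}, we prove Theorem~A in
Section~\ref{sec:lower}. Section~\ref{sec:maps} perturbs the comparison map.
Section~\ref{sec:equality} chooses the base point and deduces Theorems~D and~B
and Corollary~C. The proof of Theorem~D is independent of
Sections~\ref{sec:prelim} and~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Here we set out our conventions and a smoothing lemma for families of loops.

Loops are parametrized by $\theta\in S^1=\R/2\pi\Z$, the length of $c$ is $L(c)$,
and $D$ is the unit disk. Areas are counted with multiplicity. The filling area
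makes sense for contractible Lipschitz loops in any Riemannian manifold, and does
not change under reparametrization. If two loops are joined by a Lipschitz
annulus, their filling areas differ by at most its area.

A \emph{family} is a continuous map $(B^k,\partial B^k)\to(\Lambda M,M)$. As in
\cite{Qin}, $\pi_k(\Lambda M,M)$ is the set of free homotopy classes of families,
and a class is \emph{trivial} if it contains a family of constant loops. A
\emph{Lipschitz family} is a continuous map $B^k\times S^1\to M$ whose loops are
contractible, have a common Lipschitz constant, and are constant over
$\partial B^k$. Every family is a Lipschitz family.

The quotient of $B^2\times S^1$ in which each circle over $\partial B^2$ becomes
a point is a three-sphere. Thus a Lipschitz family in $S^3$ with $k=2$ has a
\emph{degree}. It is a homotopy invariant and vanishes on families of constant
loops, so families of nonzero degree represent nontrivial classes.

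The following lemma lets us pass from Lipschitz loops to smooth ones.

\begin{lemma}\label{lem:smooth}
Let $\Gamma$ be a Lipschitz family in a closed manifold $(M,g)$, and $\delta>0$.
Then $\Gamma$ is homotopic through Lipschitz families to a family $\Gamma'$ that
is continuous into $C^\infty(S^1,M)$ and has
$A(\Gamma',g)\le A(\Gamma,g)+\delta$. If $\Gamma$ is a family, the homotopy
consists of families and is continuous into $\Lambda M$.
\end{lemma}
\begin{proof}
Embed $M$ in a Euclidean space and let $\pr$ be the nearest point projection.
Let $\Gamma_h$ be the mollification of $\Gamma$ in $\theta$ at a small scale $h$.
The homotopy $\pr((1-r)\Gamma+r\Gamma_h)$, $0\le r\le1$, fixes constant loops and
has the stated continuity. Each loop sweeps out an annulus whose $r$-derivative
is $O(h)$ and whose $\theta$-derivative is $O(1)$, uniformly over $B^k$. These
annuli have area $O(h)$, so we may take $\Gamma'=\pr\circ\Gamma_h$.
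\end{proof}

\section{The lower bound}\label{sec:lower}

This section contains the proof of Theorem~A. We assume that $(M,g)$ is closed
and $K_g\le1$. The plan is to shorten all loops of a family by a regularized
curve shortening flow, during which a long loop must lose filling area.

For $\eps>0$ let $M_\eps=M\times\{|z|=\eps\}\subset M\times\C$. Both products
have sectional curvature at most one. The \emph{ramp} of a smooth loop $y$ in $M$
is the embedded curve $c(\theta)=(y(\theta),\eps e^{i\theta})$. Let $s$ be its
arclength, $k$ its curvature in $M_\eps$, and $u=\eps/|c_\theta|\in(0,1]$. The
function $u$ is the component of the unit tangent along a parallel unit field of
$M_\eps$, namely the one tangent to the circle factor. Hence
\begin{equation}\label{eq:u}
 |u_s|\le k,\qquad \int_c u\,ds=2\pi\eps .
\end{equation}
Up to reparametrization, the curve shortening flow of ramps in $M_\eps$ is the
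equation
\begin{equation}\label{eq:flow}
 \partial_ty=\frac{\nabla_\theta y_\theta}{\eps^2+|y_\theta|^2}.
\end{equation}
It leaves constant loops fixed. We use two standard facts. Smooth solutions of
the strictly parabolic system \eqref{eq:flow} exist for a short time, are unique,
and depend continuously on smooth initial data. The curve shortening flow in a
closed manifold continues as long as its curvature is bounded
\cite[2.1]{Perelman}, \cite[Section~3]{Smoczyk}.

Our first lemma gives long-time existence and shows that $u$ is small on average
while the ramp is long.

\begin{lemma}\label{lem:ramp}
Every smooth solution of \eqref{eq:flow} extends to all $t\ge0$. For every $T>0$
its ramps $c^t$ satisfy
\[
 \int_0^T\max_{c^t}u\,dt\le\frac{2\pi\eps T}{L(c^T)}
 +\bigl(2\pi\eps\,T^2L(c^0)\bigr)^{1/3}.
\]
\end{lemma}
\begin{proof}
When the curves move with normal velocity, the usual evolution equations give
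$u_t=u_{ss}+k^2u$, and $k_t\le k_{ss}+k^3+k$ wherever $k>0$; compare
\cite[Section~2]{AG}, \cite[2.3]{Perelman}. So $\min u$ does not decrease and the
curves remain ramps. The quotient $h=k/u$ satisfies
$h_t\le h_{ss}+2u_sh_s/u+h$ where it is positive. By the maximum principle $h$,
and with it $k$, is bounded on bounded time intervals. Hence the flow exists for
all time.

Write $L=L(c^t)$, so that $L'=-\int k^2\,ds$. By \eqref{eq:u} we have
$\min u\le2\pi\eps/L$. Since the curve is closed, \eqref{eq:u} and the
Cauchy--Schwarz inequality also give
\[
 \max u^{3/2}-\min u^{3/2}\le\frac12\int\bigl|(u^{3/2})_s\bigr|\,ds
 \le\int u^{1/2}k\,ds\le\bigl(2\pi\eps|L'|\bigr)^{1/2}.
\]
Therefore $\max u\le2\pi\eps/L+(2\pi\eps|L'|)^{1/3}$. Integrate in $t$, using
that $L$ is nonincreasing and H\"older's inequality.
\end{proof}

The second lemma controls the filling area of the ramps. We use the classical
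solution of Plateau's problem in the following form. A smooth contractible Jordan
curve in $M\times\C$ bounds a conformal harmonic disk of least area whose
boundary values parametrize the curve monotonically \cite{Morrey}. This disk is
of class $C^2$ up to the boundary \cite{HH}.

\begin{lemma}\label{lem:fill}
Let $c^t$ be the ramps of a contractible solution of \eqref{eq:flow}, and let
$F(t)$ be the filling area of $c^t$ in $M\times\C$. Then $F$ is continuous, and
its upper right derivative satisfies
\[
 D^+F(t)\le F(t)-2\pi+2\pi\max_{c^t}u .
\]
\end{lemma}
\begin{proof}
The annuli swept out by the ramps show that $F$ is continuous. Fix $t$, put
$c=c^t$, and let $f$ be a least area disk spanning $c$. Its $\C$-component $z$ is
harmonic, with $|z|=\eps$ on $\partial D$. For $w\in\partial D$, the nonconstant
harmonic function $\langle z,z(w)\rangle$ has its maximum at $w$, so
$df(w)\ne0$ by Hopf's lemma (compare \cite[Remark~3.7]{Qin}). Thus $f$ maps
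$\partial D$ diffeomorphically onto $c$ and has only finitely many branch points,
all interior.

Let $\nu$ be the outer unit conormal of $f$, and $\vec\kappa$ the curvature
vector of $c$ in $M\times\C$. By the Gauss equation, the induced metric has
curvature $K_f\le1$. The Gauss--Bonnet formula, with $m\ge0$ the total branching
order, gives
\begin{equation}\label{eq:GB}
 \int_c\langle\vec\kappa,\nu\rangle\,ds=\int_DK_f\,dA-2\pi(1+m)\le F(t)-2\pi .
\end{equation}

Extend the motion of the ramps to an isotopy $\Psi_h$ of $M\times\C$ with
$\Psi_h\circ c=c^{t+h}$. The Dirichlet energy of $\Psi_h\circ f$ is at least its
area, hence at least $F(t+h)$. It equals $F(t)$ at $h=0$, because $f$ is
conformal. As $f$ is also harmonic, the first variation of the energy yields
\[
 D^+F(t)\le\int_c\langle V,\nu\rangle\,ds,\qquad
 V=\partial_tc=(\nabla_\theta y_\theta,0)/|c_\theta|^2 .
\]
Now $\vec\kappa$ is the normal part of
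$(\nabla_\theta y_\theta,-\eps e^{i\theta})/|c_\theta|^2$, so
$\langle V,\nu\rangle\le\langle\vec\kappa,\nu\rangle+\eps/|c_\theta|^2$. The
integral of the last term over $c$ is $\int u\,d\theta\le2\pi\max u$. Together
with \eqref{eq:GB} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $\Gamma\in\alpha$ and suppose $A(\Gamma,g)<a<2\pi$. By Lemma~\ref{lem:smooth}
we may assume that $\Gamma$ is continuous into $C^\infty(S^1,M)$. Let $\ell$
bound the lengths of its loops, and fix $T$ with $2\pi e^{-T}<2\pi-a$. Evolve
every loop by \eqref{eq:flow} up to time $T$, with $\eps\le1$ to be chosen. This
is a homotopy of families.

Let $y$ be a loop of $\Gamma$. The annulus $(y(\theta),re^{i\theta})$,
$0\le r\le\eps$, joins $y$ to its ramp, so
\[
 F(0)\le a+\eps\ell+\pi\eps^2,\qquad\text{and also}\qquad L(c^0)\le\ell+2\pi\eps .
\]
By Lemma~\ref{lem:fill}, $D^+\bigl(e^{-t}(F-2\pi)\bigr)\le2\pi\max u$. We
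integrate and use $F(T)\ge0$ to obtain
\[
 2\pi-F(0)\le2\pi e^{-T}+2\pi\int_0^T\max_{c^t}u\,dt .
\]
If $L(c^T)\ge\inj(g)$, Lemma~\ref{lem:ramp} turns this into
$2\pi-a\le2\pi e^{-T}+b\,\eps^{1/3}$, where $b$ depends only on $\ell$, $T$ and
$\inj(g)$. This is false for small $\eps$. For such an $\eps$, every loop $y$ of
the family at time $T$ is shorter than $\inj(g)$. Contracting it radially in
normal coordinates at $y(0)$ shows that $\alpha$ is trivial, a contradiction.
\end{proof}

\begin{remark}
Theorem~A of \cite{Qin} also records the consequence $W(g)\ge4\pi$ on $S^3$. Here
$W(g)$ is the min-max area of sweepouts of degree one by two-spheres. It follows
from $2A\le W$, which is seen as in \cite[Lemma~2.1]{Qin}. By
\cite[Lemma~D.1]{CM08} the spheres of a sweepout may be taken to vary
continuously in $C^2$. Their latitude circles form a family of degree $\pm1$,
and each circle bounds two caps, one of which has at most half the area of its
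sphere.
\end{remark}

\section{Area-contracting maps to the round sphere}\label{sec:maps}

We now find a condition under which the comparison map can be made strictly
area-contracting (Proposition~\ref{prop:contract}). From here on $M=(S^3,g)$,
with $K_g\le1$ and $\inj(g)\ge\pi$, and $\Sph=(S^3,g_0)$ is the unit sphere.

Fix $p\in M$ and $q\in\Sph$, and identify $T_q\Sph$ with $T_pM$ by a linear
isometry. The map
\[
 E=\exp_p\circ\exp_q^{-1}\colon\Sph\setminus\{-q\}\longrightarrow M
\]
is a diffeomorphism onto the open ball $U$ of radius $\pi$ about $p$. Let
$G\colon M\to\Sph$ be equal to $E^{-1}$ on $U$ and to $-q$ elsewhere. It is
continuous, and it has degree $\pm1$ because $q$ is a regular value with one
preimage. Put
\[
 B=E^*g-g_0 .
\]

A unit vector $\xi\in T_pM$ is an \emph{axis} if it lies in every plane of
curvature one at $p$. Given an axis, let $C\subset\Sph$ be the great circle
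through $q$ with direction $\xi$. Following \cite{Qin}, we call the closed
two-dimensional hemispheres bounded by $C$ its \emph{pages}. A point $y\notin C$
lies on exactly one page, whose tangent plane at $y$ we denote by $P_y$.

The first lemma locates the directions in which $G$ preserves length.

\begin{lemma}\label{lem:rauch}
The form $B$ is positive semidefinite, and $G$ is $1$-Lipschitz. If $\xi$ is an
axis and $y\notin C$, then the null space of $B_y$ is contained in $P_y$.
\end{lemma}
\begin{proof}
Let $y=\exp_q(tv)$ with $|v|=1$ and $0<t<\pi$. By the Gauss lemma the radial
direction is in the null space of $B_y$. For a unit vector $e\perp v$, let $J$ be
the Jacobi field along $\exp_p(tv)$ with $J(0)=0$ and $J'(0)=e$. The value of $B$
on the vector $(d\exp_q)_{tv}(te)$ is $|J(t)|^2-\sin^2t$.

Since $K_g\le1$, we have $|J|''+|J|\ge0$, so $|J(t)|/\sin t$ is nondecreasing on
$(0,\pi)$. Near zero,
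\[
 \frac{|J(t)|}{\sin t}=1+\frac{1-K(v\wedge e)}6\,t^2+o(t^2).
\]
Hence $|J(t)|\ge\sin t$ on $(0,\pi)$, with strict inequality unless
$K(v\wedge e)=1$. So $B\ge0$, and $G$ does not increase the length of any path.
If $y\notin C$, then $v\ne\pm\xi$, and $K(v\wedge e)=1$ forces $e$ to lie in the
span of $v$ and $\xi$. The image of this span under $(d\exp_q)_{tv}$ is $P_y$.
\end{proof}

Let $S\subset\Sph$ be a page or a great two-sphere through $q$. We say that $S$
is \emph{tight} if $B$ vanishes on its tangent planes at all points other than
$-q$. Tightness has the following geometric meaning.

\begin{lemma}\label{lem:tight}
If $S$ is tight, then $E(S\setminus\{-q\})$ is totally geodesic in $M$, and its
tangent planes have curvature one. If $S$ is a tight great sphere, then $E|_S$
extends to a smooth totally geodesic isometric embedding $f\colon S\to M$.
\end{lemma}
\begin{proof}
On $S\setminus\{-q\}$ the intrinsic distance is the distance of $\Sph$, and $E$
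preserves the lengths of curves. So $E$ does not increase distances there. It
does not decrease them either, since $G$ is $1$-Lipschitz. Therefore $E|_S$
extends to a distance-preserving map $f\colon S\to M$, which takes geodesics to
geodesics. The first claim follows, by the Gauss equation. If $S$ is a great
sphere, then
\begin{equation}\label{eq:exp}
 f\circ\exp_a=\exp_{f(a)}\circ\,df_a\qquad\text{on }T_aS,\quad a\in S\setminus\{-q\}.
\end{equation}
Taking $a\ne\pm q$ shows that $f$ is smooth at $-q$ as well.
\end{proof}

For a vector field $X$ on $\Sph$ and a plane $P$ with orthonormal basis
$e_1,e_2$, let $\dv_PX=\sum_i\langle\nabla_{e_i}X,e_i\rangle$. This is the
initial rate at which the flow of $X$ changes area in $P$. The next lemma says
that one can shrink the pages everywhere outside a set that meets each of them in
a nonempty open subset.

\begin{lemma}\label{lem:field}
Let $Z\subset\Sph$ be a closed set that contains $C$ but contains no page. There
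is a smooth vector field $X$ on $\Sph$ such that $\dv_PX<0$ for every plane $P$
at a point of $C$, and for $P=P_y$ whenever $y\in Z\setminus C$.
\end{lemma}
\begin{proof}
Take coordinates with $\Sph\subset\C^2$ and $C=\{z_2=0\}$, and let
$X_0=-\frac12\nabla|z_2|^2$. At a point of $C$, the operator $-\nabla X_0$ is the
orthogonal projection onto the normal plane of $C$. Every plane $P$ at that point
meets the normal plane in at least a line, so $\dv_PX_0\le-1$. By continuity
$\dv_PX_0<0$ near $C$. We can therefore choose a smooth function $\chi\ge0$ that
vanishes near $C$ and satisfies $\chi(y)>\dv_{P_y}X_0$ for all $y\notin C$.

By compactness there is a smooth function $b\ge0$, compactly supported in
$\Sph\setminus Z$, whose integral over each page is positive. After multiplying
$b$ by a smooth function of $\arg z_2$, we may assume that $b-\chi$ has integral
zero over each page.

The open pages are diffeomorphic to $\R^2$, and $\Sph\setminus C$ to
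$\R^2\times S^1$. A compactly supported function $h$ on $\R^2$ with integral zero
is the divergence of a compactly supported field. Indeed, fix
$\eta\in C_c^\infty(\R)$ of integral one, put $m(x_1)=\int h\,dx_2$, and take the
field
\[
 \Bigl(\eta(x_2)\int_{-\infty}^{x_1}m(r)\,dr,\ \
 \int_{-\infty}^{x_2}\bigl(h(x_1,r)-m(x_1)\eta(r)\bigr)\,dr\Bigr).
\]
This formula depends smoothly on parameters. Apply it on each page to $b-\chi$
times the area density, and divide the result by that density. We obtain a smooth
field $Y$, tangent to the pages and vanishing near $C$, with
$\dv_{P_y}Y=b-\chi$. As $b=0$ on $Z$, the field $X=X_0+Y$ has the required
properties.
\end{proof}

Composing $G$ with the flow of this field gives the map we need.

\begin{proposition}\label{prop:contract}
Suppose that $\xi$ is an axis at $p$ and that none of its pages is tight. Then
there are $\Phi$ and $\beta<1$ as in Theorem~D.
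\end{proposition}
\begin{proof}
Let $Z$ be the union of $C$ and the set of $y\notin C$ with $B|_{P_y}=0$. It is
closed and contains no page, so Lemma~\ref{lem:field} gives a field $X$. Let
$\mathcal P$ be the set consisting of all planes at points of $C$ and the planes
$P_y$, $y\in Z\setminus C$. This is a compact subset of the Grassmann bundle of
$\Sph$. So for some $\delta>0$ it lies in the open set
$\mathcal W=\{P:\dv_PX<-\delta\}$.

For a plane $P$ at a point other than $-q$, the map $dE$ multiplies area in $P$
by $j(P)=\det(g_0+B)|_P^{1/2}\ge1$, with equality only if $B|_P=0$. By
Lemma~\ref{lem:rauch}, $j>1$ outside $\mathcal P$. The complement of $\mathcal W$
is compact and contains no plane at $-q\in C$. Hence $j\ge1+\delta'$ on it, for
some $\delta'>0$.

Let $\Psi_s$ be the flow of $X$ and $\Phi=\Psi_s\circ G$. This is a Lipschitz map
of degree $\pm1$. It is smooth on $U$, and multiplies area in the plane $dE(P)$
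by
\[
 \frac{1+s\dv_PX+O(s^2)}{j(P)},
\]
where the error is uniform in $P$. This factor is at most $1-s\delta+O(s^2)$ on
$\mathcal W$, and at most $(1+O(s))/(1+\delta')$ elsewhere. For small $s>0$ it is
thus bounded by a constant $\beta<1$.

Finally let $f$ be a Lipschitz disk in $M$. By the chain rule, the Jacobian of
$\Phi\circ f$ is at most $\beta$ times that of $f$ almost everywhere on
$f^{-1}(U)$. On the rest of the disk $\Phi\circ f$ is constant, so its Jacobian
vanishes almost everywhere there.
\end{proof}

\section{The equality case}\label{sec:equality}

It remains to find a point and an axis without tight pages. We keep the
assumptions of Section~\ref{sec:maps}, and organize the search by the rank of the
tensor
\[
 Q=\Ric-\tfrac12\scal\cdot g+g .
\]
In dimension three,
\begin{equation}\label{eq:Q}
 Q(n,n)=1-K(n^\perp)\ge0\quad\text{for }|n|=1,\qquad \dv Q=0,
\end{equation}
the second identity being the contracted Bianchi identity. So the planes of
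curvature one are those whose normal lies in $\ker Q$, and the axes at $p$ are
the unit vectors in the image of $Q_p$. The metric is round if and only if $Q$
vanishes identically.

If the rank never exceeds one, any point with $Q_p\ne0$ will do.

\begin{lemma}\label{lem:one}
Suppose that $Q$ has rank at most one everywhere, and let $\xi$ be an axis at a
point $p$ with $Q_p\ne0$. Then none of its pages is tight.
\end{lemma}
\begin{proof}
Let $\lambda=\operatorname{tr}Q$. On $\{\lambda>0\}$ the axes form a smooth line
field. Locally we span it by a unit field, again called $\xi$, so that
$Q=\lambda\,\xi\otimes\xi$. Then
$0=\dv Q=\dv(\lambda\xi)\,\xi+\lambda\nabla_\xi\xi$, and the two terms are
orthogonal. Hence
\[
 \nabla_\xi\xi=0,\qquad\dv(\lambda\xi)=0 .
\]
For $x$ near $p$ and $t\in\R$ put $\psi_t(x)=\exp_x(t\xi(x))$ and
$c(t)=\psi_t(p)$. Let $I\ni0$ be the maximal interval on which $\lambda(c(t))>0$.
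For $t\in I$, the first equation says that near $p$ the map $\psi_t$ is the flow
of $\xi$, with the sign of $\xi$ continued along $c$. The second says that this
flow preserves the measure $\lambda\,d\mathrm{vol}$. Therefore
\[
 \lambda(c(t))\,\bigl|\det(d\psi_t)_p\bigr|=\lambda(p)>0\qquad(t\in I).
\]
The left side is continuous on $\R$, so $I$ has no finite endpoint. Thus $I=\R$,
and $(d\psi_t)_p$ is invertible for every $t$.

Suppose that a page is tight, and let $H$ be its image under $E$. By
Lemma~\ref{lem:tight}, $H$ is totally geodesic and its tangent planes have
curvature one. So $\xi$ is tangent to $H$ near $p$. Let $e\in T_pH$ be the inward
unit conormal. Then $\nabla_e\xi$ is tangent to $H$ and orthogonal to $\xi$, so
$\nabla_e\xi=\mu e$ for some $\mu\in\R$. The Jacobi field $J(t)=(d\psi_t)_p\,e$
has $J(0)=e$ and $J'(0)=\mu e$. Every plane containing $c'(t)$ has curvature one,
so $J(t)$ is $\cos t+\mu\sin t$ times a parallel field. It has a zero, which
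contradicts the invertibility of $(d\psi_t)_p$.
\end{proof}

At a point $p$ where $Q$ has rank two there is exactly one plane $\Pi_p$ of
curvature one. Let $S_p\subset\Sph$ be the great sphere through $q$ tangent to
$\Pi_p$. The next lemma is the only place where the topology of $S^3$ plays an
essential role; its conclusion fails on a product $S^2\times S^1$.

\begin{lemma}\label{lem:two}
Suppose that $Q$ has rank at most two everywhere, and that the set $\Omega$ where
the rank is two is nonempty. Then $S_p$ is not tight for some $p\in\Omega$.
\end{lemma}
\begin{proof}
The set $\Omega$ is open, and $\Pi$ is a smooth plane field on it. Assume that
$S_p$ is tight for every $p\in\Omega$. By Lemma~\ref{lem:tight}, each
$\Sigma_p=\exp_p(\Pi_p)$ is an embedded totally geodesic unit sphere. A local
orthonormal frame of $\Pi$ gives isometric embeddings $f_p\colon S^2\to M$ onto
$\Sigma_p$. They depend smoothly on $p$: this is clear away from $-q$, and
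follows near $-q$ from \eqref{eq:exp}. If $x\in\Sigma_p\cap\Omega$, then
$T_x\Sigma_p$ has curvature one and equals $\Pi_x$, so $\Sigma_x=\Sigma_p$.

\emph{Step 1: nearby spheres move to one side.} Fix $p\in\Omega$ and a unit
normal field $N$ of $\Sigma_p$. Let $p_s=\exp_p(sN)$, and let
$\varphi=\langle\partial_sf_{p_s}|_{s=0},N\rangle$ be the normal speed, viewed as
a function on $\Sigma_p$. Then $\varphi(p)=1$. We claim that $\varphi>0$.

Each $f_{p_s}$ maps great circles to geodesics. So the variation field is a
Jacobi field along every great circle $\gamma$ of $\Sigma_p$. Since $\Sigma_p$ is
totally geodesic, $N$ is parallel along $\gamma$ and is an eigenvector of
$R(\cdot,\gamma')\gamma'$. In arclength, therefore,
\begin{equation}\label{eq:jacobi}
 (\varphi\circ\gamma)''+K(N\wedge\gamma')\,\varphi\circ\gamma=0 .
\end{equation}
Let $\gamma$ pass through $p$. The coefficient in \eqref{eq:jacobi} is at most
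one, and it is less than one at $p$, since $N\notin\Pi_p$. Suppose that $\varphi$
has a zero on $\gamma$. Zeros are simple, so $\varphi$ changes sign. By Sturm
comparison, the maximal arc through $p$ on which $\varphi>0$ is longer than
$\pi$, and a maximal arc on which $\varphi<0$ has length at least $\pi$. This is
impossible on a circle of length $2\pi$. The great circles through $p$ cover
$\Sigma_p$, so the claim holds.

\emph{Step 2: compactness.} Let $\Omega_1$ be the set of points at which $Q$ has
two eigenvalues that are at least one. It is a compact subset of $\Omega$. Let
$x$ be a minimum point of $\varphi$ on $\Sigma_p$. Applying \eqref{eq:jacobi} to
the great circles through $x$ gives $K(N\wedge e)\le0$ for all unit
$e\in T_x\Sigma_p$. By \eqref{eq:Q}, $Q\ge g$ on the plane $T_x\Sigma_p$, so
$x\in\Omega_1$. Thus every sphere $\Sigma_p$ equals $\Sigma_x$ for some
$x\in\Omega_1$.

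\emph{Step 3: a smallest side.} Each $\Sigma_p$ divides $S^3$ into two domains.
Let $v(p)$ be the smaller of their volumes. The function $v$ is continuous on
$\Omega$, and $v(\Omega)=v(\Omega_1)$ by Step~2. So $v$ attains its minimum at
some $p\in\Omega$. In Step~1, let $N$ point into a domain of volume $v(p)$. The
volume of the corresponding side of $\Sigma_{p_s}$ has derivative
$-\int_{\Sigma_p}\varphi<0$ at $s=0$. Hence $v(p_s)<v(p)$ for small $s>0$, a
contradiction.
\end{proof}

We can now prove the remaining results of the introduction.

\begin{proof}[Proof of Theorem~D]
By Proposition~\ref{prop:contract} we need an axis with no tight page. Since $g$
is not round, the maximal rank of $Q$ is one, two or three. If it is one, we use
Lemma~\ref{lem:one}. For the other cases, recall from Lemma~\ref{lem:tight} that
the tangent plane of a tight page at $q$ has curvature one in $M$.

If $Q_p$ has rank three, no plane at $p$ has curvature one. Every unit vector at
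$p$ is then an axis with no tight page.

If the maximal rank is two, take $p$ from Lemma~\ref{lem:two}. There is a point
$y\in S_p\setminus\{\pm q\}$ at which $B$ does not vanish on $T_yS_p$. Let
$\xi\in\Pi_p$ be the direction from $q$ to $y$. It is an axis, and $y\in C$. The
two pages in $S_p$ contain $y$, so they are not tight. The other pages are not
tangent to $\Pi_p$, so they are not tight either.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Suppose that $g$ is not round, and take $\Phi$ and $\beta$ from Theorem~D. If
$\Gamma$ is a family of degree one, then $\Phi\circ\Gamma$ is a Lipschitz family
of degree $\pm1$ in $\Sph$. By Lemma~\ref{lem:smooth} and Theorem~A,
\[
 2\pi\le A(\Phi\circ\Gamma,g_0)\le\beta\,A(\Gamma,g).
\]
Taking the infimum over $\Gamma$ gives $A(g)\ge2\pi/\beta>2\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~C]
A closed simply connected manifold with $\frac14\le K_g\le1$ has $\inj(g)\ge\pi$
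\cite{CG,KS}, so Theorem~B applies.
\end{proof}

\end{document}
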